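\documentclass{amsart}

\usepackage{amssymb,mathrsfs,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\divi}{div}
\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\newcommand{\stack}[1]{\mathcal{M}^{\mathrm{Kss}}_{#1}}
\newcommand{\modspace}[1]{M^{\mathrm{Kps}}_{#1}}
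\newcommand{\Def}[1]{\mathrm{Def}_{#1}}
\newcommand{\DefqG}[1]{\mathrm{Def}^{\mathrm{qG}}_{#1}}
\newcommand{\Defgr}[1]{\mathrm{Def}^{\mathrm{gr}}_{#1}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakV}{\mathfrak{V}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\frakY}{\mathfrak{Y}}

\title{On singularities of K-moduli at K-stable Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the deformation space of any isolated Gorenstein toric $3$-fold singularity is isomorphic to the formal neighbourhood of a K-stable point of the K-moduli space of Fano varieties, in every dimension $\geq 3$. It is also the deformation space of the corresponding Fano variety.

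We then prove that the deformation space of any klt Fano variety is, up to a smooth factor, that of a K-stable Fano variety without automorphisms. As an application, every singularity defined by monomials occurs on K-moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

We study two questions on K-moduli of Fano varieties: which singularities can be prescribed in a fixed dimension, and whether K-stability restricts the singularities that occur. We work over the complex numbers, and all Fano varieties are klt.

\subsection{Deformation spaces of toric singularities in K-moduli}

Let $\stack{n}$ be the moduli stack of K-semistable Fano $n$-folds and let $\modspace{n}$ be its good moduli space (see \cite{Xu}). The first singular points of $\stack{n}$ were found by Kaloghiros and Petracci \cite{KP}.

Let $R$ be the hull of the deformation functor of an isolated Gorenstein toric $3$-fold singularity. Petracci \cite[\S1.2]{Pet} constructed, for each $n\geq3$, a K-polystable toric Fano $n$-fold whose $\QQ$-Gorenstein deformation space admits a retraction onto $\Spf R\times\Spf R$. He deduced that $\stack{n}$ and $\modspace{n}$ can have arbitrarily many local branches. A retraction does not determine the singularity, and toric varieties are never K-stable.

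Recently Petracci and Villa \cite{PV} found a K-stable Fano $3$-fold without automorphisms whose hull is $\CC\pow{w_1,\dots,w_9}/(w_1^2,w_2^2)$. They concluded that the K-stable locus is non-reduced for $n=3$ and $n\geq5$, and left the case $n=4$ open.

Our first result realises $R$ itself, with no retraction and no smooth factor.

\begin{maintheorem}\label{thm:A}
Let $R$ be the hull of the deformation functor of an isolated Gorenstein toric $3$-fold singularity. For every $n\geq3$ there is a K-stable Fano $n$-fold $Y$ such that both the hull of the $\QQ$-Gorenstein deformation functor of $Y$ and the completed local ring of $\modspace{n}$ at $[Y]$ are isomorphic to $R$.
\end{maintheorem}

It follows that, for each $n\geq3$, the K-stable locus has arbitrarily many local branches and has isolated fat points of every embedding dimension (Corollary~\ref{cor:fat}). In particular \cite[Corollary~1.2]{PV} holds for $n=4$.

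Finite quotients of toric varieties are suggested as a source of obstructed K-stable varieties in \cite[Remark~1.5]{PV}. Our $Y$ is also a finite quotient, but we start from a $3$-fold with the action of a $2$-dimensional torus. This lets us arrange that $\Aut(Y)$ acts trivially on $R$.

\subsection{Deformation spaces of arbitrary Fano varieties in K-moduli}

In the spirit of \cite{Vak}, we say that two complete local $\CC$-algebras have the same \emph{singularity type} if they become isomorphic after adjoining finitely many power series variables to each. If the dimension is allowed to grow, the singularity types of the K-moduli stacks can be described with no reference to K-stability.

\begin{maintheorem}\label{thm:B}
The following four classes of rings give the same singularity types:
\begin{enumerate}
\item the completed local rings of the spaces $\modspace{n}$, $n\geq1$, at K-stable Fano varieties with trivial automorphism group;
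\item the miniversal rings of the stacks $\stack{n}$, $n\geq 1$, at $\CC$-points;
\item the hulls of the $\QQ$-Gorenstein deformation functors of arbitrary Fano varieties;
\item the hulls of the graded deformation functors of positively graded Gorenstein $\CC$-algebras with rational singularities.
\end{enumerate}
\end{maintheorem}

We give two applications. The first one concerns singularities which need be neither toric nor $3$-dimensional.

\begin{maintheorem}\label{thm:C}
Let $S$ be a positively graded Gorenstein $\CC$-algebra with an isolated rational singularity. If $\TT^1_S$ vanishes in positive degrees, then the hull of the deformation functor of $\Spec S$ has one of the singularity types of Theorem~\ref{thm:B}.
\end{maintheorem}

The second one gives explicit equations.

\begin{maintheorem}\label{thm:D}
Fix $d_1,\dots,d_s\in\NN$ and set $f_i=1+x_{i,1}t+\dots+x_{i,d_i}t^{d_i}$. Let $J$ be the ideal generated by the coefficients of finitely many polynomials in $t$ of the form
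\[
f_1^{a_1}\cdots f_s^{a_s}-f_1^{b_1}\cdots f_s^{b_s}\qquad(a,b\in\NN^s).
\]
Then $\CC\pow{x_{i,k}}/J$ has one of the singularity types of Theorem~\ref{thm:B}. In particular, so does the quotient of a power series ring by any proper monomial ideal.
\end{maintheorem}

For example, $\CC[x]/(x^3)$ occurs on K-moduli, although by \cite[\S1.1]{Pet} its singularity type comes from no isolated $\QQ$-Gorenstein toric singularity.

Unlike Theorem~\ref{thm:A}, the last three theorems give no bound on the dimension. We also do not know whether Theorem~\ref{thm:C} extends to all isolated klt singularities.

\subsection*{Outline}
Preliminaries on deformations are in \S\ref{sec:def}. Theorem~\ref{thm:A} is proved in \S\ref{sec:toric}, Theorems~\ref{thm:B} and~\ref{thm:C} in \S\ref{sec:all}, and Theorem~\ref{thm:D} in \S\ref{sec:monomial}. The last two sections do not depend on \S\ref{sec:toric}.

\subsection*{Notation and conventions}
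The set $\NN$ contains $0$. The letter $A$ denotes an artinian local $\CC$-algebra with residue field $\CC$ and maximal ideal $\frakm_A$. An algebra $S$ is \emph{positively graded} if it is $\NN$-graded, finitely generated, and $S_0=\CC$. A \emph{unit edge} is an edge of lattice length $1$.

\section{Deformations}\label{sec:def}

\subsection{Hulls and $\QQ$-Gorenstein deformations}\label{sec:hulls}

We call a map of deformation functors \emph{\'etale} if it is smooth and bijective on tangent spaces. We use two standard facts \cite{Ser}.
\begin{itemize}
\item A map which is surjective on tangent spaces and injective on compatible obstruction spaces is smooth.
\item For a smooth map of functors with hulls, the hull of the source is a power series ring over the hull of the target. If the map is \'etale, the hulls are isomorphic.
\end{itemize}

For a scheme or a Deligne--Mumford stack $\cZ$ with cotangent complex $\mathbb{L}$, set $\TT^i_\cZ=\mathrm{Ext}^i(\mathbb{L},\cO)$ and $\cT^i_\cZ=\mathcal{E}xt^i(\mathbb{L},\cO)$. The functor $\Def{\cZ}$ has tangent space $\TT^1_\cZ$ and obstruction space $\TT^2_\cZ$. The next lemma goes back to Schlessinger \cite{Sch}.

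\begin{lemma}\label{lem:codim3}
Let $\cZ$ be Cohen--Macaulay and let $j\colon\mathcal{U}\to\cZ$ be an open embedding whose complement has codimension $\geq3$. Then the restriction map $\Def{\cZ}\to\Def{\mathcal{U}}$ is an isomorphism.
\end{lemma}

\begin{proof}
The depth condition gives $j_*\cO_{\mathcal U}=\cO_\cZ$ and $R^1j_*\cO_{\mathcal U}=0$. By induction on the length of $A$, the direct image of the structure sheaf of a deformation of $\mathcal U$ over $A$ is a flat deformation of $\cO_\cZ$. This operation is inverse to restriction.
\end{proof}

Let $V$ be a Fano variety and let $\frakV$ be its canonical cover stack \cite{AH}. This stack is Gorenstein, $\rH^i(\frakV,\cT^0_\frakV)=\rH^i(V,\cT^0_V)$, and $\DefqG{V}=\Def{\frakV}$ by definition. If $V$ is K-semistable, the hull $R$ of $\DefqG{V}$ is the miniversal ring of the K-moduli stack at $[V]$.

The variety $V$ is K-stable if and only if it is K-polystable and $\Aut(V)$ is finite. In this case the completed local ring of the K-moduli space at $[V]$ is $R^{\Aut(V)}$.

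\begin{remark}\label{rmk:kunneth}
Let $Z$ be a product of projective spaces. The sheaves $\cO_V$, $\cO_Z$ and $\cT^0_Z$ have no higher cohomology. By the K\"unneth formula, $\TT^i_\frakV\to\TT^i_{\frakV\times Z}$ is bijective for $i=1,2$.
\end{remark}

\subsection{Graded deformations}\label{sec:graded}

Let $S$ be a finitely generated algebra graded by a lattice. Then $\TT^1_S$ and $\TT^2_S$ are finitely generated graded $S$-modules. Their parts of degree $0$ are the tangent space and an obstruction space of the functor $\Defgr{S}$ of graded deformations, where $A$ is placed in degree $0$. For a variable $y$ we have $\TT^i_{S[y]}=\TT^i_S[y]$ for $i=1,2$.

If $S$ is positively graded, set $\mathcal{P}(S)=[(\Spec S\setminus\{0\})/\Gm]$. Suppose that $S$ is normal, that $\omega_S\simeq S(a)$, and that $\Gm$ acts freely outside a subset of codimension $\geq2$. Then $S_k=\rH^0(\Proj S,\cO(k))$, the sheaves $\cO(k)$ are the reflexive powers of $\cO(1)$, and the canonical sheaf of $\Proj S$ is $\cO(a)$.

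\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item If $S$ is positively graded and Cohen--Macaulay of dimension $\geq4$, then $\Defgr{S}\simeq\Def{\mathcal{P}(S)}$.
\item If $V$ is a Fano variety of dimension $\geq3$, then its anticanonical ring $S=\bigoplus_{k\geq0}\rH^0(V,-kK_V)$ is Gorenstein with rational singularities, $\omega_S\simeq S(-1)$, and $\Defgr{S}\simeq\DefqG{V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the proof of Lemma~\ref{lem:codim3}, graded deformations of $S$ are equivariant deformations of $\Spec S\setminus\{0\}$. These are deformations of $\mathcal{P}(S)$ together with the line bundle $\cO(1)$. The line bundle deforms uniquely, because $\rH^i(\mathcal{P}(S),\cO)=\rH^{i+1}_{S_+}(S)_0=0$ for $i=1,2$.

(2) Kawamata--Viehweg vanishing and Serre duality give $\rH^i(V,kK_V)=0$ for $0<i<\dim V$ and all $k\in\ZZ$. So $S$ is Cohen--Macaulay, and $\omega_S=\bigoplus_k\rH^0(V,K_V-kK_V)=S(-1)$. We have $\mathcal{P}(S)=\frakV$. Hence $S$ has rational singularities away from the vertex, and also at the vertex by the Flenner--Watanabe criterion. Now apply (1).
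\end{proof}

\begin{proposition}\label{prop:ring_to_fano}
Let $S$ be a Gorenstein algebra with rational singularities, graded by a lattice $L$. Assume that some homomorphism $\lambda_0\colon L\to\ZZ$ makes $S$ positively graded. Then there is a Fano variety $V$ such that $\Defgr{S}$ and $\DefqG{V}$ have the same hull.
\end{proposition}

\begin{proof}
We first reduce to $L=\ZZ$. Fix homogeneous generators of $S$ of positive $\lambda_0$-degree. Take a compact neighbourhood of $\lambda_0$ in $\mathrm{Hom}(L,\RR)$ whose elements are positive on the degrees of these generators. Only finitely many degrees occurring in $\TT^1_S\oplus\TT^2_S$ are killed by some element of this neighbourhood. So we can find $\lambda\colon L\to\ZZ$ which gives a positive grading and kills no non-zero degree of $\TT^1_S\oplus\TT^2_S$. The forgetful map from $L$-graded to $\ZZ$-graded deformations is then \'etale.

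Now set $S'=S[y_1,\dots,y_4]$, where the degrees of the $y_i$ are distinct large primes. The degrees of $\TT^i_S$ are bounded below, so $(\TT^i_{S'})_0=(\TT^i_S)_0$ for $i=1,2$. Thus $\Defgr{S}\to\Defgr{S'}$ is \'etale.

The action of $\Gm$ on $\Spec S'$ is free wherever two of the $y_i$ are non-zero, hence outside codimension $3$. Locally $V=\Proj S'$ is the quotient of a Gorenstein variety with rational singularities by a finite group acting freely in codimension $1$. So $V$ is klt. It is Fano because $\omega_{S'}\simeq S'(a)$ with $a<0$. Finally, $\frakV$ and $\mathcal{P}(S')$ agree outside codimension $3$, and we conclude by Lemmas~\ref{lem:codim3} and~\ref{lem:cone}(1).
\end{proof}

\section{K-stable Fano varieties from toric singularities}\label{sec:toric}

\subsection{From polygons to Fano $3$-folds}

Every isolated Gorenstein toric $3$-fold singularity is the affine toric variety $U_F$ of the cone over $F\times\{1\}$, for a lattice polygon $F$ with unit edges. We need the following facts (see also \cite[\S4.2]{Pet}).

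\begin{theorem}[Altmann \cite{Alt}]\label{thm:altmann}
If $F$ has $k$ edges, then $\TT^1_{U_F}$ has dimension $k-3$ and is concentrated in degree $(0,0,-1)$. The minimal primes of the hull of $\Def{U_F}$ correspond to the maximal Minkowski decompositions of $F$ into lattice polytopes. The hull is artinian if and only if $F$ is indecomposable.
\end{theorem}

Let $\zeta=e^{2\pi i/3}$. Consider the lattice $N=\ZZ[\zeta]$ in the Euclidean plane, its dual $M$, and the torus $T=N\otimes\Gm$. Let $\rho\in\mathrm{GL}(N)$ be multiplication by $\zeta$.

\begin{lemma}\label{lem:polygons}
We can identify the lattice of $F$ with $N$, and find a lattice hexagon $Q\subset N_\RR$, so that:
\begin{enumerate}
\item no edge of $F$ is parallel to an edge of $\rho F$, of $\rho^2F$ or of $Q$;
\item $Q$ has unit edges, and its vertices are primitive and generate $N$;
\item the stabiliser of $Q$ in $\mathrm{GL}(N)$ is $\langle\rho\rangle$;
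\item the interior of $Q$ contains the closed unit disc and $\frac12(F+\rho F+\rho^2F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the basis $(1,k)$, $(1,k+1)$ of $\ZZ^2$ with $1,\zeta$. The vector $(x,y)$ becomes $((k+1)x-y)+(y-kx)\zeta$. So for $k\gg0$ every edge of $F$ makes an angle $<\pi/6$ with the line $\RR(1-\zeta)$. Then no edge of $F$ is parallel to $1$, $\zeta$, $\zeta^2$ or to an edge of $\rho^{\pm1}F$.

Take a large integer $a\equiv1\pmod{42}$ and set $p=a+2\zeta$, $p'=a+3\zeta$. Let $Q$ be the convex hull of the $\rho$-orbits of $p$ and $p'$. It is a hexagon whose edge vectors are the rotations of
\[
p'-p=\zeta\qquad\text{and}\qquad\rho p-p'=-(a+2)+(a-5)\zeta.
\]
These two vectors, $p$ and $p'$ are primitive, and (2) follows. Both (1) and (4) hold for $a\gg0$.

The stabiliser of $Q$ is finite and contains $\rho$, so it consists of isometries. Since $|p|\neq|p'|$, each of its elements fixes $p$ after composition with a power of $\rho$. It then fixes the nearest vertex $p'$, so it is the identity.
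\end{proof}

Set $Q^\circ=\{u\in M_\RR\mid\langle u,\cdot\rangle\geq-1\text{ on }Q\}$ and
\[
\psi(u)=-\min\{\langle u,v\rangle\mid v\in F+\rho F+\rho^2F\}.
\]
The polygon $F+\rho F+\rho^2F$ is $\rho$-invariant, so $0$ lies in its interior. Together with Lemma~\ref{lem:polygons}(4) this gives
\begin{equation}\label{eq:psi}
Q^\circ\cap M=\{0\},\qquad 0<\psi<2\ \text{ on }Q^\circ\setminus\{0\}.
\end{equation}

\begin{construction}\label{constr:X}
Let $X_Q$ be the toric surface of the face fan of $Q$. Let $\Pi\subset N_\RR\oplus\RR$ be the convex hull of $F\times\{1\}$ and $Q\times\{0\}$. The cones over the proper faces of $\Pi$ other than the bottom facet form a fan with support $N_\RR\times\RR_{\geq0}$. Its toric variety has a proper morphism $t\colon X_\Pi\to\Aff^1$, with reduced central fibre and with $t^{-1}(\Gm)=X_Q\times\Gm$. The divisor $-K_{X_\Pi}$ is $\QQ$-Cartier and relatively ample.

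Let $z$ be the coordinate on $\PP^1$. Consider $X_Q\times(\PP^1\setminus\mu_3)$ with the automorphism $\gamma(s,z)=(\rho s,\zeta z)$. Fill in the fibre over $z=1$ using $X_\Pi$, with $t=z-1$. Fill in the fibres over $\zeta$ and $\zeta^2$ by transporting this model with $\gamma$. We obtain a klt $3$-fold $X$ with a proper morphism $\pi\colon X\to\PP^1$ and an action of $T\rtimes\langle\gamma\rangle$.
\end{construction}

The components of $\pi^{-1}(\zeta^j)$ correspond to the vertices of $\rho^jF$. This fibre contains a point $x_j$ near which $X$ is isomorphic to $U_F$. The $T$-stable prime divisors dominating $\PP^1$ are the divisors $D_q$ given by the vertices $q$ of $Q$.

The next computation is of the kind introduced by Ilten and S\"u\ss\ \cite{IS}.

\begin{proposition}\label{prop:X}
The variety $X$ is a K-polystable Fano $3$-fold.
\end{proposition}

\begin{proof}
Let $D=\sum_qD_q$ and let $\Phi$ be a fibre of $\pi$. The wedge product of $dz$ with an invariant volume form of $T$ shows that $-K_X\sim D+2\Phi$. The decomposition into $T$-weights gives
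\begin{equation}\label{eq:push}
\pi_*\cO_X(kD)\simeq\bigoplus_{u\in kQ^\circ\cap M}\cO_{\PP^1}(-\psi(u)).
\end{equation}
By \eqref{eq:psi} there is a rational $c<2$ with $\psi\leq c$ on $Q^\circ$. Since $D$ is $\pi$-ample, \eqref{eq:push} shows that $D+c\Phi$ is semiample. Hence $D+2\Phi$ is ample.

We use the criterion of Zhuang \cite[Corollary~4.14]{Zh21}: a Fano variety with an action of a reductive group is K-polystable if every invariant prime divisor $E$ over it has log discrepancy greater than
\[
S(E)=\frac{1}{\mathrm{vol}(-K_X)}\int_0^\infty\mathrm{vol}(-K_X-xE)\,dx.
\]
A $T$-invariant valuation of $\CC(X)$ has the form
\[
\sum_uh_u(z)\chi^u\longmapsto\min_u\bigl(v_0(h_u)+\langle u,\nu\rangle\bigr),
\]
where $v_0$ is a valuation of $\CC(z)$ and $\nu\in N_\RR$. If it is non-trivial and $\gamma$-invariant, then $\nu=0$ and $v_0$ is centred at $0$ or $\infty$. So the only invariant divisors are the fibres over $0$ and $\infty$. They have log discrepancy $1$, while \eqref{eq:push} and \eqref{eq:psi} give
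\[
S(\Phi)=\frac{\int_{Q^\circ}\frac12(2-\psi)^2\,du}{\int_{Q^\circ}(2-\psi)\,du}<1.\qedhere
\]
\end{proof}

\subsection{Deformations and automorphisms of $X$}

Let $\frakX$ be the canonical cover stack of $X$.

\begin{lemma}\label{lem:tangent}
We have $\rH^0(X,\cT^0_X)=\Lie T$, and $\rH^i(X,\cT^0_X)=0$ for $i>0$.
\end{lemma}

\begin{proof}
We first work on $X_\Pi$. The vector fields of weight $m\in M\oplus\ZZ$ on its big torus are the $\chi^m\partial_\nu$ with $\nu\in N_\CC\oplus\CC$. A non-zero such field is regular along the divisor of a primitive ray generator $r$ if and only if either $\langle m,r\rangle\geq0$, or $\langle m,r\rangle=-1$ and $\nu\in\CC r$.

We use multiplication of weights, as in \cite{Fuj}. For $l\geq1$, the same condition says that $\chi^{lm}\partial_\nu$ has a pole of order $\leq l-1$ along that divisor. Comparing \v{C}ech complexes, we get
\[
\rH^i(X_\Pi,\cT^0)_m\simeq\rH^i\bigl(X_\Pi,(\cT^0\otimes\cO((1-l)K))^{\vee\vee}\bigr)_{lm}.
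\]
For $i>0$ and $l$ large and divisible, the right side is zero by Serre vanishing.

A global vector field of weight $(u,k)$ has $u\in Q^\circ$, so $u=0$ by \eqref{eq:psi}. The case $k=-1$ is impossible, since $\nu$ would be proportional to $(v,1)$ for every vertex $v$ of $F$. Hence $\rH^0(X_\Pi,\cT^0)=\CC[t]\otimes(\Lie T\oplus\CC\,t\partial_t)$.

Locally over $\PP^1$, the variety $X$ is isomorphic to $X_\Pi$. Therefore $R^i\pi_*\cT^0_X=0$ for $i>0$, and
\[
\pi_*\cT^0_X=(\Lie T\otimes\cO)\oplus\cT^0_{\PP^1}(-\mu_3)\simeq\cO^{\oplus2}\oplus\cO(-1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:equivariant}
Let $G\subset T\rtimes\langle\gamma\rangle$ be a finite subgroup containing $\gamma$. Then $\Def{[\frakX/G]}$ and $\Def{U_F}$ have the same hull. Moreover $T$ acts trivially on $\TT^1_\frakX$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:polygons}(1), the side facets of $\Pi$ are triangles. Each has a unit edge at height $0$ or $1$ and a vertex at the other height. So its only lattice points are its vertices, and the canonical cover of the corresponding chart is smooth. Thus $\frakX$ is smooth outside $x_0,x_1,x_2$.

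By Lemma~\ref{lem:tangent} and the local-to-global spectral sequence, the map $\TT^i_\frakX\to\bigoplus_j\cT^i_{X,x_j}$ is bijective for $i=1$ and injective for $i=2$. By Theorem~\ref{thm:altmann}, $T$ acts trivially on each $\cT^1_{X,x_j}$.

The group $G$ permutes the $x_j$ transitively, with stabiliser $G\cap T$. Hence $\TT^i_{[\frakX/G]}=(\TT^i_\frakX)^G\to\cT^i_{X,x_0}=\TT^i_{U_F}$ is bijective for $i=1$ and injective for $i=2$. So restriction to a small affine neighbourhood of $x_0$ is \'etale.
\end{proof}

\begin{lemma}\label{lem:aut}
The smooth locus of $X$ is simply connected. For $G$ as in Lemma~\ref{lem:equivariant}, the normaliser of $G$ in $\Aut(X)$ is contained in $T\rtimes\langle\gamma\rangle$.
\end{lemma}

\begin{proof}
The smooth locus of $X_Q$ is simply connected, because the vertices of $Q$ generate $N$. So $\pi_1(X^{\mathrm{sm}})$ is a quotient of $\pi_1(\PP^1\setminus\mu_3)$. The loop around $\zeta^j$ lifts to a small loop around a component of the reduced fibre $\pi^{-1}(\zeta^j)$, which is contractible in $X^{\mathrm{sm}}$. This proves the first claim.

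Let $\varphi$ normalise $G$. By Lemma~\ref{lem:tangent}, $T=\Aut^0(X)$. So $\varphi$ induces an element $\theta\in\mathrm{GL}(N)$ and an automorphism $\bar\varphi$ of $\PP^1$. As $\varphi$ permutes the $D_q$, Lemma~\ref{lem:polygons}(3) gives $\theta\in\langle\rho\rangle$. Thus $\varphi\gamma\varphi^{-1}\in G$ acts on $N$ as $\rho$, so it lies in $T\gamma$. Therefore $\bar\varphi$ commutes with $z\mapsto\zeta z$. It also preserves $\mu_3$, the set of reducible fibres. After multiplying $\varphi$ by a power of $\gamma$, we may assume $\bar\varphi=\mathrm{id}$.

Now $\varphi(s,z)=(c(z)\theta(s),z)$ for a morphism $c\colon\PP^1\setminus\mu_3\to T$. Let $\nu_j\in N$ be the order of $c$ at $\zeta^j$. Since $\varphi$ permutes the components of $\pi^{-1}(\zeta^j)$, we have $\theta\rho^jF+\nu_j=\rho^jF$. By Lemma~\ref{lem:polygons}(1) we get $\theta=1$, and then $\nu_j=0$. So $c$ is constant and $\varphi\in T$.
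\end{proof}

\subsection{Finite quotients}

\begin{construction}\label{constr:Y}
Set $W=X\times(\PP^1)^{n-3}$. If $n=3$, let $G=\langle\gamma\rangle$. If $n\geq4$, let $G=T[2]\rtimes\langle\gamma\rangle$, where $T[2]$ is the $2$-torsion subgroup of $T$. In the latter case $G$ is the tetrahedral group, and we let it act faithfully on each factor $\PP^1$. Set
\[
Y=W/G,\qquad\cY=[(\frakX\times(\PP^1)^{n-3})/G].
\]
\end{construction}

An element of $G\setminus T$ can only fix points of $X$ over $z=0,\infty$. These points lie in the torus of $X_Q$, because $\rho$ preserves no non-zero cone of the fan. There are finitely many of them, because $1-\rho$ is injective on $N$. A non-trivial element of $T[2]$ has finitely many fixed points in $(\PP^1)^{n-3}$ and acts non-trivially on $X$.

Hence the non-free locus of $G$ in $W$ has codimension $\geq3$ if $n\neq4$, and codimension $\geq2$ if $n=4$. In particular $Y$ is a Fano variety.

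\begin{proposition}\label{prop:Y}
There is a natural isomorphism $\Def{\cY}\simeq\DefqG{Y}$.
\end{proposition}

\begin{proof}
The stack $\cY$ and the canonical cover stack $\frakY$ of $Y$ agree over the free locus. For $n\neq4$ we conclude by Lemma~\ref{lem:codim3}.

Let $n=4$. For a vertex $q$ of $Q$, let $\tau\in T[2]$ be the value at $-1$ of the cocharacter $q$, and let $o\in\PP^1$ be a fixed point of $\tau$. The $2$-dimensional components of the non-free locus are the surfaces $D_q\times\{o\}$. Remove from $Y$ a suitable closed subset of codimension $\geq3$. Then $\cY$ and $\frakY$ differ only along the image $Z$ of these surfaces. There $Y$ has transversal $A_1$-singularities and $\cY$ is the associated orbifold.

Deformations of this orbifold are the same as deformations of its coarse space which are locally trivial along $Z$. Indeed, gluing isomorphisms lift to the local double covers away from $Z$, and the lifts extend across codimension $2$. By Lemma~\ref{lem:codim3}, it remains to show that every $\QQ$-Gorenstein deformation of $Y$ is locally trivial along $Z$. Locally such a deformation is $\xi_1\xi_2=\xi_3^2+c$ with $c\in\frakm_A\otimes\cO_Z$, and it is trivial exactly when $c=0$. So it suffices to check this on a dense open subset of $Z$.

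Let $q_-$ and $q_+$ be the vertices adjacent to $q$. Let $X_q\subset X_Q$ be the union of the charts of the two cones $\langle q,q_\pm\rangle$. Choose an affine coordinate $y$ at $o$ on which $\tau$ acts by $-1$. Let $C\subset\Aff^1_y$ be the complement of the fixed points of the other involutions of $G$. Then
\[
\Omega=\bigl((X_q\times C)/\tau\bigr)\times(\Gm\setminus\mu_3)
\]
is \'etale over $Y$ and carries an action of $T$. We claim that the sheaf $\cT^1$ of the canonical cover stack of $\Omega$ has no non-zero sections.

The chart of $\langle q,q_\pm\rangle$ is $\Aff^2/\Lambda$, where $\Aff^2$ is its canonical cover, with coordinates $x,w$ dual to $q,q_\pm$. The involution $\tau$ lifts to $(x,w,y)\mapsto(-x,w,-y)$. It does not fix the divisor of $q_\pm$ pointwise, because $q_\pm-q$ is primitive. It follows that $[((\Aff^2\times C)/\tau)/\Lambda]$ agrees with the canonical cover stack of its coarse space outside the origin.

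By Lemma~\ref{lem:codim3}, the sections of $\cT^1$ over the corresponding chart of $\Omega$ are the $\Lambda$-invariant first order deformations of $((\Aff^2\times C)/\tau)\times(\Gm\setminus\mu_3)$. This variety has transversal $A_1$-singularities. Its $\TT^1$ is free of rank one over $\CC[w]\otimes\cO(\Gm\setminus\mu_3)$, with a generator of the same weight as $x^{-2}$. So a non-zero section remains non-zero on the overlap of the two charts, and its $T$-weights $u$ satisfy $\langle u,q\rangle=-2$ and $\langle u,q_\pm\rangle\geq0$. A weight of a global section would satisfy this for both signs. That is impossible, because $q$ lies in the cone spanned by $q_-$ and $q_+$, whose angle is $2\pi/3$. The claim follows.

By the claim and the local-to-global spectral sequence, the inclusion of the functor of locally trivial deformations in $\DefqG{\Omega}$ is smooth, hence surjective. Pulling back deformations along $\Omega\to Y$, we obtain the required local triviality.
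\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $R$ be the hull of $\Def{U_F}$ and let $Y$ be as in Construction~\ref{constr:Y}. By Remark~\ref{rmk:kunneth}, the map $\Def{[\frakX/G]}\to\Def{\cY}$ is \'etale. By Lemma~\ref{lem:equivariant} and Proposition~\ref{prop:Y}, the functor $\DefqG{Y}$ has hull $R$ and tangent space $(\TT^1_\frakX)^G$.

Products of K-polystable Fano varieties are K-polystable \cite{Zh20}. So are their quotients by finite groups acting freely in codimension $1$ \cite[Theorem~1.2]{LZ}. Thus $Y$ is K-polystable by Proposition~\ref{prop:X}. Moreover
\[
\rH^0(Y,\cT^0_Y)=(\Lie T\oplus\mathfrak{sl}_2^{\oplus(n-3)})^G=0.
\]
Hence $\Aut(Y)$ is finite and $Y$ is K-stable.

By Lemma~\ref{lem:aut}, the map $W\to Y$ restricts to the universal cover of $Y^{\mathrm{sm}}$. So each automorphism of $Y$ lifts to an automorphism $\varphi$ of $W$ normalising $G$. It permutes the orbits of the derived subgroup of $\Aut^0(W)=T\times\mathrm{PGL}_2^{n-3}$, which are the fibres of $W\to X$. As $X$ is complete and $\Aut((\PP^1)^{n-3})$ is affine, $\varphi$ is the product of an automorphism $\varphi_X$ of $X$ and an automorphism of $(\PP^1)^{n-3}$.

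By Lemma~\ref{lem:aut}, $\varphi_X\in T\rtimes\langle\gamma\rangle$. By Lemma~\ref{lem:equivariant}, it acts trivially on $(\TT^1_\frakX)^G$. A finite group acting trivially on the tangent space of $R$ acts trivially on $R$. Therefore the completed local ring of $\modspace{n}$ at $[Y]$ is $R^{\Aut(Y)}=R$.
\end{proof}

\begin{corollary}\label{cor:fat}
Let $n\geq3$ and $d\geq1$. The space $\modspace{n}$ has a K-stable point with at least $d$ local branches. It also has a connected component which is a K-stable fat point of embedding dimension $d$.
\end{corollary}

\begin{proof}
We apply Theorems~\ref{thm:A} and~\ref{thm:altmann}. Polygons with unit edges and arbitrarily many maximal Minkowski decompositions are given in \cite[\S5.2]{Pet}. For the second claim, choose distinct integers $k_1,\dots,k_{d+2}$ whose sum $k$ is coprime to $d+2$. The polygon with edge vectors $(1,k_1),\dots,(1,k_{d+2}),-(d+2,k)$ has unit edges. It is indecomposable, since no non-empty proper subset of these vectors has sum zero.
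\end{proof}

\section{K-stable Fano varieties from arbitrary Fano varieties}\label{sec:all}

A Fano variety $Y$ is \emph{exceptional} if $(Y,\Gamma)$ is klt for every effective $\QQ$-divisor $\Gamma\sim_\QQ-K_Y$. Such a variety has $\alpha$-invariant $\geq1$. It is K-stable, because $\alpha(Y)>\dim Y/(\dim Y+1)$ implies K-stability \cite{OS}. In this section we prove the following result.

\begin{theorem}\label{thm:exceptional}
For every Fano variety $V$ of dimension $\geq3$, there exist an exceptional Fano variety $Y$ with trivial automorphism group and a smooth map $\DefqG{Y}\to\DefqG{V}$.
\end{theorem}

\subsection{Products of pairs}

The next lemma is a variant of a result of Viehweg \cite[Chapter~5]{Vie}. We omit pullbacks along projections from the notation.

\begin{lemma}\label{lem:product}
For $i=1,2$, let $(X_i,\Delta_i)$ be a projective klt pair and let $L_i$ be an ample $\QQ$-divisor. Assume that $(X_i,\Delta_i+\Gamma_i)$ is klt for every effective $\Gamma_i\sim_\QQ L_i$. Then $(X_1\times X_2,\Delta_1+\Delta_2+\Gamma)$ is klt for every effective $\Gamma\sim_\QQ L_1+L_2$.
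\end{lemma}

\begin{proof}
Write $k\Gamma=\divi(\sum a_j\otimes b_j)$, with $a_j\in\rH^0(kL_1)$ linearly independent and $b_j\in\rH^0(kL_2)$. Let $\mu\colon X_2'\to X_2$ be a log resolution of $\Delta_2$ and of the linear system spanned by the $b_j$. Let $k\Theta$ be the fixed part of the pulled back system. The pullback of $\Gamma$ is $\Gamma'+\Theta$, where $\Gamma'$ is effective and contains no fibre $X_1\times\{y\}$.

Write $K_{X_2'}+\Delta_2'=\mu^*(K_{X_2}+\Delta_2)$. By the hypothesis on $X_2$, the coefficients of $\Delta_2'+\Theta$ are $<1$. Near a point $y\in X_2'$ we therefore have $\Delta_2'+\Theta\leq c\Sigma$, where $\Sigma$ is the sum of the hyperplanes of a coordinate system at $y$ and $c<1$. By the hypothesis on $X_1$, we may take $c$ so close to $1$ that $(X_1,\Delta_1+c^{-1}\Gamma'|_{X_1\times\{y\}})$ is klt.

By repeated inversion of adjunction \cite{Kaw}, the pair $(X_1\times X_2',\Delta_1+c^{-1}\Gamma'+\Sigma)$ is log canonical near $X_1\times\{y\}$. A convex combination with the klt pair $(X_1\times X_2',\Delta_1)$ shows that $(X_1\times X_2',\Delta_1+\Gamma'+c\Sigma)$ is klt there.
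\end{proof}

\subsection{From Fano varieties to exceptional Fano varieties}

Let $V$ be a Fano variety of dimension $\geq3$. Write its anticanonical ring as $S=P/I$, where $P$ is a positively graded polynomial ring.

\begin{lemma}\label{lem:m}
Every sufficiently large and divisible integer $m$ satisfies the following:
\begin{enumerate}
\item $m\geq4$ and $-mK_V$ is a very ample Cartier divisor;
\item the algebra $P$, the ideal $I$, and the module of syzygies among its generators are generated in degrees $<m$;
\item $(V,\frac1m\Gamma)$ is klt for every effective $\Gamma\sim_\QQ-K_V$;
\item no non-trivial automorphism of $V$ preserves a general member of $|-mK_V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are clear, and (3) is the positivity of the $\alpha$-invariant \cite[Theorem~A]{BJ}. For (4), set $r=\dim\Aut(V)+1$. We may assume that any $2r$ distinct points impose independent conditions on $S_m$. For an automorphism $\varphi\neq\mathrm{id}$, choose $p_1,\dots,p_r$ such that the $2r$ points $p_i,\varphi(p_i)$ are distinct. Evaluation at these points shows that each eigenspace of $\varphi$ in $S_m$ has codimension $\geq r$. So the union of the eigenspaces of all $\varphi\neq\mathrm{id}$ is not dense.
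\end{proof}

\begin{construction}\label{constr:B}
Fix $m$ as in Lemma~\ref{lem:m} and set $e=m(m+1)$. Let $f\in S_m$ be general, with divisor $D\subset V$. Let $g\in\CC[x]=\CC[x_1,\dots,x_m]$ be a general form of degree $m+1$, with divisor $H\subset\PP^{m-1}$. Put $S_k$ in degree $(m+1)k$ and $x_i$ in degree $m$, and set
\[
B=S[x]/(f-g),\qquad Y=\Proj B.
\]
\end{construction}

The degrees are chosen to make $Y$ nearly Calabi--Yau, as in the Brieskorn--Pham examples of Boyer, Galicki and Koll\'ar \cite{BGK}. The birational product structure below is analogous to the one used by Shioda and Katsura \cite{SK} for Fermat varieties.

Since $m$ and $m+1$ are coprime, we have
\begin{equation}\label{eq:pieces}
B_m=\CC[x]_1,\qquad B_{(m+1)k}=S_k\ \ (k<m),\qquad B_{ej}=\sum_{i=0}^jS_{mi}\cdot\CC[x]_{(m+1)(j-i)}.
\end{equation}
Here the subscripts of $S$ and $\CC[x]$ refer to their original gradings.

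\begin{lemma}\label{lem:B}
The variety $Y$ is normal, $-K_Y$ is $\QQ$-Cartier and ample, and $B$ is the anticanonical ring of $Y$. The open subset $U=\{f\neq0\}$ of $Y$ is isomorphic to $(V\setminus D)\times(\PP^{m-1}\setminus H)$.
\end{lemma}

\begin{proof}
The ring $B$ is Gorenstein, with $\omega_B\simeq B(e-(m+1)-m^2)=B(-1)$. The morphism $\Spec B\to\Spec S$ is flat. It is smooth outside $\{x=0\}$, which has codimension $m$. So $B$ is normal, and it is a domain because $B_0=\CC$.

Consider a point with $x\neq0$ lying over the smooth locus of $V$. Its stabiliser in $\Gm$ is contained in $\mu_m\cap\mu_{m+1}=\{1\}$. So the action is free outside codimension $2$, and the first sentence follows from \S\ref{sec:graded}.

The degree $0$ part of $S[1/f]\otimes\CC[x][1/g]$ is the Laurent polynomial ring in $f/g$ over $\cO(V\setminus D)\otimes\cO(\PP^{m-1}\setminus H)$. Setting $f/g=1$ gives the second sentence.
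\end{proof}

\begin{proposition}\label{prop:exceptional}
The variety $Y$ is an exceptional Fano variety, and $\Aut(Y)$ is trivial.
\end{proposition}

\begin{proof}
On $Y$ there is a rational $e$-canonical form $\eta$ with divisor $-\divi(f)$. On $V\times\PP^{m-1}$ there is one with divisor $-(m+1)D-m^2H$. Their ratio is a unit on $U$. It is constant because $D$ and $H$ are irreducible, so we identify the two forms.

Let $\Gamma\sim_\QQ-K_Y$ be effective, and write $ej\Gamma=\divi(b)$ with $b\in B_{ej}$. By \eqref{eq:pieces} and the equality $f=g$, the function $b/f^j$ on $V\times\PP^{m-1}$ has poles of order $\leq j$ along $D$ and $H$. So its divisor is $ej\Gamma'-j(D+H)$, for some effective $\Gamma'\sim_\QQ\frac1e(D+H)$.

The $ej$-canonical form $\eta^jf^j/b$ has divisor $-ej\Gamma$ on $Y$. On $V\times\PP^{m-1}$ it has divisor $-ej\Delta$, where
\[
\Delta=\frac1{m+1}D+\frac{m-1}{m}H+\Gamma'.
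\]
Hence $(Y,\Gamma)$ and $(V\times\PP^{m-1},\Delta)$ have the same discrepancies. To see that they are klt, we check the hypothesis of Lemma~\ref{lem:product} on each factor.
\begin{itemize}
\item An effective divisor $\QQ$-linearly equivalent to $\frac1eD$ is $\frac1{m+1}\Gamma_1$ with $\Gamma_1\sim_\QQ-K_V$. The boundary $\frac1{m+1}(D+\Gamma_1)$ is a convex combination of $D$, which is log canonical by Bertini, and of $\frac1m\Gamma_1$, which is klt. So it is klt.
\item An effective divisor $\QQ$-linearly equivalent to $\frac1eH$ is $\frac1m\Gamma_2$ with $\deg\Gamma_2=1$. The boundary $\frac{m-1}mH+\frac1m\Gamma_2$ is a convex combination of the log canonical boundaries $H$ and $\Gamma_2$. The only log canonical place of the smooth divisor $H$ is $H$ itself, whose coefficient in $\Gamma_2$ is $\leq\frac1{m+1}$. So this boundary is klt too.
\end{itemize}
Thus $Y$ is klt and exceptional.

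An automorphism of $Y$ acts on its anticanonical ring $B$. By \eqref{eq:pieces} and Lemma~\ref{lem:m}(2), it preserves the subrings $S$ and $\CC[x]$. So it preserves their intersection in degree $e$, which is $\CC f=\CC g$. It therefore induces an automorphism of $(V,D)$ and an automorphism of $(\PP^{m-1},H)$. The first is trivial by Lemma~\ref{lem:m}(4). The second is trivial because a general hypersurface of dimension $\geq2$ and degree $\geq3$ has no linear automorphisms \cite{MM}. So our automorphism is the identity on $U$.
\end{proof}

\begin{proposition}\label{prop:smooth}
There is a smooth map $\Defgr{B}\to\Defgr{S}$.
\end{proposition}

\begin{proof}
Let $B_A$ be a graded deformation of $B$ over $A$. Homogeneous lifts of the generators of $S$ give a homomorphism $P_A=P\otimes A\to B_A$. By \eqref{eq:pieces}, for $k<m$ the map $(P_A)_k\to(B_A)_{(m+1)k}$ is a surjection of free $A$-modules. Its kernel $K_k$ is free and reduces to $I_k$.

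Lift the generators of $I$ to elements of these kernels, and let $I_A\subset P_A$ be the ideal they generate. By Nakayama's lemma, $(I_A)_k=K_k$ for $k<m$. Since these modules are free, every syzygy of degree $<m$ lifts. By Lemma~\ref{lem:m}(2) all syzygies lift, so $S_A=P_A/I_A$ is flat over $A$.

The map $S_A\to B_A$ is injective, because it is a map of flat $A$-modules which is injective modulo $\frakm_A$. Its image is the subalgebra generated by the $(B_A)_{(m+1)k}$ with $k<m$. So $S_A$ is independent of the choices, and $B_A\mapsto S_A$ is a natural transformation.

Homogeneous lifts of the $x_i$ give a surjection $S_A[x]\to B_A$. As $B_A$ is flat, its kernel is generated by a homogeneous lift $F_A$ of $f-g$. Suppose we are given a surjection $A'\to A$ and a graded deformation $S_{A'}$ extending $S_A$. Lift $F_A$ to a homogeneous element $F_{A'}\in S_{A'}[x]$. Since $f-g$ is a non-zero-divisor, $S_{A'}[x]/(F_{A'})$ is flat. It extends $B_A$ and is mapped to $S_{A'}$. This proves smoothness.
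\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Combine Propositions~\ref{prop:exceptional} and~\ref{prop:smooth} with Lemma~\ref{lem:cone}(2), applied to $V$ and to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \S\ref{sec:hulls}, class (1) is contained in (2), and (2) is contained in (3). In (3) we may assume that the Fano variety has dimension $\geq3$, by Remark~\ref{rmk:kunneth}. Theorem~\ref{thm:exceptional} then shows that a power series ring over any ring in (3) lies in (1). Classes (3) and (4) coincide by Lemma~\ref{lem:cone}(2) and Proposition~\ref{prop:ring_to_fano}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We homogenise as in Pinkham \cite{Pin}. Let $y$ have degree $1$, and let $\mathcal{D}$ be the functor of graded deformations of $S[y]$ as a $\CC[y]$-algebra. The forgetful map $\mathcal{D}\to\Defgr{S[y]}$ is smooth, because $y$ can always be lifted.

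The tangent and obstruction spaces of $\mathcal{D}$ are $(\TT^i_S[y])_0=\bigoplus_{k\leq0}(\TT^i_S)_k$ for $i=1,2$. Setting $y=1$ gives a map $\mathcal{D}\to\Def{\Spec S}$, which induces their inclusions in $\TT^i_S$. By the hypothesis on $\TT^1_S$, this map is \'etale. So the hull of $\Def{\Spec S}$ has the singularity type of a ring in class (4).
\end{proof}

\section{Monomial singularities}\label{sec:monomial}

\subsection{From polytopes to graded algebras}

We compute the graded deformations of certain toric rings. The answer is a variant of Altmann's equations \cite{Alt}. See Filip \cite{Fil} for closely related results on equivariant deformations of toric pairs.

Let $N$ and $M$ now be dual lattices of any rank, and let $\Delta\subset N_\RR$ be a full-dimensional lattice polytope. Orient each edge $\epsilon=[v,v']$ and write $v'-v=\ell_\epsilon d_\epsilon$, with $d_\epsilon$ primitive and $\ell_\epsilon>0$. Set $\phi(u)=\max_{v\in\Delta}\langle u,v\rangle$ and
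\[
S_\Delta=\bigoplus_{u\in M}\CC[w,z]\,w^{\phi(u)}\chi^u\ \subset\ \CC[w^{\pm1},z][M].
\]
We grade this ring by $M\oplus\ZZ$, with $\deg\chi^u=(u,0)$, $\deg w=(0,1)$ and $\deg z=(0,2)$. It is the polynomial ring in $z$ over the Gorenstein toric ring of the cone over $(-\Delta)\times\{1\}$. So it satisfies the hypotheses of Proposition~\ref{prop:ring_to_fano}.

\begin{definition}
Let $E(A)$ be the multiplicative group $1+t\,\frakm_A[t]$. A \emph{labelling} of $\Delta$ over $A$ assigns to each edge $\epsilon$ an element $f_\epsilon\in E(A)$ of degree $\leq\ell_\epsilon/2$, subject to the following condition. There exist homomorphisms $h_v\colon M\to E(A)$, one for each vertex $v$, such that
\begin{equation}\label{eq:label}
h_{v'}(u)=h_v(u)\,f_\epsilon^{\langle u,d_\epsilon\rangle}\qquad\text{for every edge }\epsilon=[v,v'].
\end{equation}
Equivalently, the signed sum of the $d_\epsilon\otimes f_\epsilon$ around each $2$-face is trivial in $N\otimes E(A)$. We write $\mathcal{L}_\Delta(A)$ for the set of labellings.
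\end{definition}

\begin{proposition}\label{prop:labellings}
There is a smooth map $\mathcal{L}_\Delta\to\Defgr{S_\Delta}$.
\end{proposition}

\begin{proof}
Given a labelling, set $h(u)=h_v(u)$ for any vertex $v$ at which $u$ is maximal. This is well defined by \eqref{eq:label}. Substitute $t=z/w^2$ and set
\[
e_u=w^{\phi(u)}h(u)\chi^u,\qquad S_A=\bigoplus_{u\in M}A[w,z]\,e_u\ \subset\ A[w^{\pm1},z][M].
\]
From any vertex $v$ there is a $u$-increasing edge path to a vertex at which $u$ is maximal. Hence $w^{\phi(u)-\langle u,v\rangle}h(u)/h_v(u)$ is a product of elements $w^{\ell_\epsilon}f_\epsilon\in A[w,z]$. Apply this to $u$ and $u'$, with $v$ a vertex at which $u+u'$ is maximal. We get $e_ue_{u'}\in A[w,z]e_{u+u'}$. So $S_A$ is a graded deformation of $S_\Delta$. Another choice of the $h_v$ only rescales the $\chi^u$. This defines the map.

To prove smoothness, let $A'\to A$ be surjective and let $S'$ be a graded deformation over $A'$ extending $S_A$. Lift $w$, $z$ and the $e_u$ to homogeneous elements, with $e_0=1$. By flatness, $S'=\bigoplus_uA'[w,z]e_u$. Lift $\chi^u$, for $u$ in a basis of $M$, to homogeneous units of $S'[1/w]$. This identifies $S'[1/w]$ with $A'[w^{\pm1},z][M]$.

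For degree reasons, $e_u=w^{\phi(u)}h'(u)\chi^u$ with $h'(u)\in A'[t]$ lifting $h(u)$. After dividing $e_u$ by the constant term of $h'(u)$, we have $h'(u)\in E(A')$. Since $S'$ is closed under multiplication,
\begin{equation}\label{eq:degree}
2\deg_t\frac{h'(u)h'(u')}{h'(u+u')}\leq\phi(u)+\phi(u')-\phi(u+u').
\end{equation}
The right side vanishes when $u$ and $u'$ lie in the normal cone of the same vertex $v$. So on this cone $h'$ is the restriction of a homomorphism $h'_v$.

For an edge $\epsilon=[v,v']$, the homomorphisms $h'_v$ and $h'_{v'}$ agree on the common wall of the two cones, hence on $d_\epsilon^\perp$. So \eqref{eq:label} holds for a unique $f'_\epsilon\in E(A')$. Choose $u_0\in M$ with $\langle u_0,d_\epsilon\rangle=1$, and choose $u_1\in M$ far inside the wall. Then \eqref{eq:degree} for $u_1+u_0$ and $u_1-u_0$ reads $2\deg f'_\epsilon\leq\ell_\epsilon$. Thus $(f'_\epsilon)$ is a labelling which lifts the given one and induces $S'$.
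\end{proof}

\subsection{From equations to polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Propositions~\ref{prop:labellings} and~\ref{prop:ring_to_fano}, it suffices to find $\Delta$ such that $\CC\pow{x_{i,k}}/J$ prorepresents $\mathcal{L}_\Delta$.

Add an index $i=0$ with $d_0=0$, so that $f_0=1$. Set $\lambda_i=2d_i+1$ for $0\leq i\leq s$. As $\lambda_0=1$, for each equation $f^a=f^b$ we can choose $a_0,b_0\in\NN$ such that $a\cdot\lambda=b\cdot\lambda$. This does not change $J$.

Consider the box $C=\prod_{i=0}^s[0,\lambda_i]$. For each equation and each $\xi\in C$, define the positive numbers
\begin{align*}
L_1=L_3&=1+a\cdot\xi,&L_2&=1+a\cdot(\lambda-\xi),\\
L_4=L_6&=1+b\cdot\xi,&L_5&=1+b\cdot(\lambda-\xi).
\end{align*}
We have $L_1+L_2=L_4+L_5$ and $L_2+L_3=L_5+L_6$. So there is a hexagon $H_{a,b}(\xi)\subset\RR^2$ which starts at the origin and has consecutive sides
\[
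L_1(1,0),\quad L_2(1,1),\quad L_3(0,1),\quad L_4(-1,0),\quad L_5(-1,-1),\quad L_6(0,-1).
\]
Its vertices are integral affine functions of $\xi$. Let $\Delta$ be the polytope over $C$ whose fibre over $\xi$ is the product of the $H_{a,b}(\xi)$ over all the equations. It is a lattice polytope, combinatorially the product of a cube and of hexagons. Its edges over the $i$th direction of $C$ have length $\lambda_i$. Its other edges lie over vertices $\xi$ of $C$ and have lengths $L_k(\xi)$.

The conditions on a labelling coming from the quadrilateral faces are the following.
\begin{itemize}
\item All edges over the $i$th direction of $C$ have the same label $f_i$, of degree $\leq d_i$.
\item The label of the $k$th side of a given hexagon depends only on the vertex $\xi$ of $C$. It is multiplied by $f_i^{\partial L_k/\partial\xi_i}$ when $\xi_i$ passes from $0$ to $\lambda_i$.
\end{itemize}
An edge of length $1$ must have label $1$. This applies to sides $1,3,4,6$ over $\xi=0$, and to sides $2,5$ over $\xi=\lambda$. Consider the vertex $\xi$ with $\{i\mid\xi_i=\lambda_i\}=I$. Writing $f^a_I=\prod_{i\in I}f_i^{a_i}$, we see that the six labels over it must be
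\[
f^a_I,\quad f^a_{I^c},\quad f^a_I,\quad f^b_I,\quad f^b_{I^c},\quad f^b_I.
\]
They automatically satisfy the degree bounds. The condition coming from the hexagonal faces is now exactly $f^a=f^b$. So $\CC\pow{x_{i,k}}/J$ prorepresents $\mathcal{L}_\Delta$.

Finally, consider a proper monomial ideal of $\CC\pow{x_1,\dots,x_s}$ and set $f_i=1+x_it$. For each generator $x^a$, introduce a further polynomial $g_a$ with constant term $1$ and degree $\leq\sum_ia_i-1$, together with the equation $g_a=\prod_if_i^{a_i}$. This equation eliminates the coefficients of $g_a$ and leaves only the condition $x^a=0$.
\end{proof}

\end{document}
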